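\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\def\BI#1#2{\mathcal{I}_{#1}\left({#2}\right)}
\def\BK#1#2{\mathcal{K}_{#1}\left({#2}\right)}

\begin{document}

\title{Corner-first and side-first motion of a camphor particle with $n$-fold symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The direction of motion of a rigid camphor particle with the symmetry of a regular $n$-gon is determined from the linear stability of the coupled reaction-diffusion and Newtonian equations. The shape need not be close to a circle. Near the onset of motion, the direction is selected by the torque for odd $n$ and by the lateral force for even $n$. For the profile $r=R(1+\epsilon\cos n\theta)$ with small $\epsilon$, corner-first and side-first motion exchange stability at exactly $\lfloor(n-1)/2\rfloor$ radii, for every $n\ge3$. For even $n$, each of these radii is followed by an interval in which the torque predicts the wrong direction. For $n=3$, the reversal radius is unique at every speed. Sharp corners can remove the reversal: an equilateral triangle starts to move corner first at every size, while a square reverses exactly once.
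\end{abstract}

\maketitle

\section{Introduction}

Cells, droplets, and chemically active particles convert free energy into motion, and the direction they take is often tied to their shape. Symmetry tells us which couplings between shape and velocity are allowed.\cite{OhtaOhkuma} It does not give their signs, which decide the direction and have to be calculated for a definite system.

A camphor particle on water is well suited to such a calculation. It lowers the surface tension by releasing molecules, and it is pulled by the resulting imbalance along its periphery.\cite{Nakata,Nagayama} A slightly elliptic particle is known to travel along its minor axis.\cite{Ellipse1,Ellipse2} Kitahata and Koyano\cite{KK} considered the profile $r=R(1+\epsilon\cos n\theta)$ and calculated the torque to first order in $\epsilon$ and third order in the speed $v$. For $n=3$, they found numerically that the coefficient changes sign at $R\simeq4.23$, so that small particles move corner first and large ones side first. Their simulations supported this prediction. They left $n\ge4$ open, expecting a torque of order $\epsilon v^n$. Later work has dealt with the rotation of pinned particles,\cite{Rotor} droplets with a second-mode deformation,\cite{Droplet} and elliptic phoretic disks.\cite{Zhu} We are not aware of a result on the direction for $n\ge4$, or of an analytical one for a polygon.

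In the present study, we solve the problem for every $n$. Instead of expanding the concentration order by order, we reduce the torque and the lateral force to integrals of one geometric function of the shape. We then analyze the stability of the full model, in which the velocity can turn and the concentration field remembers the past motion. This confirms the expected order of the torque, but shows that for even $n$ the torque does not decide the direction near the onset. The same formulation covers finite speeds and shapes far from a circle.

The model is stated in Sect.~\ref{sec:model}. Section~\ref{sec:analysis} gives the general selection rule and applies it to the $n$-mode shape, the triangle, and the square. We compare our formulas with the known cases in Sect.~\ref{sec:check} and discuss the mechanism and the limitations in Sect.~\ref{sec:discussion}.

\section{Theoretical Model \label{sec:model}}

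We use the dimensionless model of Ref.~\onlinecite{KK}, whose length unit is the diffusion length, and write it in the frame fixed to the particle. Let $\Theta$ be the indicator function of the particle region $\Omega$, whose area is $A$. The concentration $u$, the velocity $\bm V=(V_x,V_y)$, and the angular velocity $\omega$ obey
\begin{gather}
\partial_tu=\nabla^2u-u+\bm V\cdot\nabla u+\omega Ju+\Theta/A, \label{pde}\\
m\,(\dot{\bm V}+\omega\bm V^\perp)=-\eta_t\bm V+\bm F,\\
I\dot\omega=-\eta_r\omega+N.
\end{gather}
Here, $J=x\partial_y-y\partial_x$ and $\bm V^\perp=(-V_y,V_x)$. The mass $m$, the moment of inertia $I$, and the resistance coefficients $\eta_t$ and $\eta_r$ are positive. The force and torque are
\begin{align}
\bm F&=-\int\Theta\,\nabla u\,d^2r=\int u\,\nabla\Theta\,d^2r,\\
N&=-\int\Theta\,Ju\,d^2r=\int u\,J\Theta\,d^2r.
\end{align}

We set $\Omega=R\,\Omega_1$ and $A=R^2A_1$, where $R$ is the size. The unit shape $\Omega_1$, with indicator $\Theta_1$, is a bounded domain with a piecewise smooth Lipschitz boundary. It is invariant under rotation by $2\pi/n$ and reflection in the $x$-axis, and $n\ge3$ unless stated otherwise.

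A straight motion is a steady solution with $\omega=0$ and $\bm V=v\bm e(\alpha)$, where $v>0$ and $\bm e(\alpha)=(\cos\alpha,\sin\alpha)$. The angle $\theta_c$ of Ref.~\onlinecite{KK} is $-\alpha$. We call $\alpha=0$ corner-first and $\alpha=\pi/n$ side-first motion, and label them by $\sigma=\cos n\alpha=\pm1$. Stability always means that the spectrum of the linearized system lies in $\mathrm{Re}\,\lambda<0$. Translations and rotations in the laboratory give no neutral modes in our frame.

\section{Theoretical Analysis \label{sec:analysis}}

\subsection{Force and torque at a constant velocity}

The steady field is $u=G*\Theta/A$, where $G$ is the familiar field of a moving point source,\cite{Boniface}
\begin{align}
G(\bm z)=\frac{e^{-\bm V\cdot\bm z/2}}{2\pi}\BK0{\kappa|\bm z|},\quad\kappa=\sqrt{1+\frac{v^2}{4}}.
\end{align}
We write $\mathcal I_l$ and $\mathcal K_l$ for the modified Bessel functions. With the outward normal $\bm n$, we describe the shape by
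\begin{align}
h(\bm z)=\oint_{\partial\Omega_1}(\bm r\times\bm n)\,\Theta_1(\bm r-\bm z)\,d\ell. \label{h}
\end{align}
This function is bounded and has compact support. By symmetry, it has the expansion $h=\sum_{j\ge1}h_j(\rho)\sin jn\phi$ for $\bm z=\rho\bm e(\phi)$.

Appendix~\ref{appA} shows that the torque and the lateral force $F_\perp=\bm F\cdot\bm e(\alpha+\pi/2)$ are exactly
\begin{align}
N&=-\frac{R^2}{A_1}\sum_{j\ge1}(-1)^{jn}\,T_j\sin jn\alpha, \label{N}\\
F_\perp&=\frac{4\kappa R}{A_1v}\sum_{j:\,jn\text{ even}}L_j\sin jn\alpha, \label{Fperp}
\end{align}
where
\begin{align}
T_j&=\int_0^\infty\BK0{\kappa R\rho}\BI{jn}{vR\rho/2}h_j(\rho)\,\rho\,d\rho,\\
L_j&=\int_0^\infty\BK1{\kappa R\rho}\BI{jn}{vR\rho/2}h_j(\rho)\,d\rho.
\end{align}
For small $v$, the terms with index $j$ are $O(v^{jn})$. In particular, $T_1=C_nv^nT+O(v^{n+2})$ and $L_1=C_nv^nL+O(v^{n+2})$, with $C_n=(R/4)^n/n!$ and
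\begin{align}
T(R)&=\int_0^\infty\rho^{n+1}\BK0{R\rho}h_1(\rho)\,d\rho, \label{T}\\
L(R)&=\int_0^\infty\rho^{n}\BK1{R\rho}h_1(\rho)\,d\rho. \label{L}
\end{align}
Since $[x\BK1x]'=-x\BK0x$, these functions satisfy
\begin{align}
(RL)'=-RT. \label{rolle}
\end{align}

The force along $\bm e=\bm e(\alpha)$ follows from the Fourier transform $\hat u=\hat\Theta/[A(1+k^2-i\bm V\cdot\bm k)]$:
\begin{align}
\frac{F_\parallel}{v}=\frac1A\int\frac{d^2k}{(2\pi)^2}\frac{|\hat\Theta|^2(\bm k\cdot\bm e)^2}{(1+k^2)^2+v^2(\bm k\cdot\bm e)^2}. \label{Fpar}
\end{align}
As $v$ grows from $0$, this decreases strictly from a value $\eta_t^c$ to $0$. For $n\ge3$, $\eta_t^c$ is independent of $\alpha$. A straight motion requires $F_\parallel=\eta_tv$ and $F_\perp=N=0$. Hence, for each $\eta_t<\eta_t^c$, there is exactly one corner-first and one side-first motion, up to symmetry. The speed of any straight motion tends to zero as $\eta_t\to\eta_t^c$, which we call the onset.

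\subsection{Stability of straight motion}

We rotate the axes so that the motion is along $x$, which is again a mirror axis. We define $c=1+k^2-ivk_x$ and
\begin{align}
\psi_0=\partial_x\Theta,\quad\psi_1=\partial_y\Theta,\quad\psi_2=J\Theta.
\end{align}
The steady field $u_0$ satisfies $\hat u_0=\hat\Theta/(Ac)$. Applying $J$ to its equation and using $J\partial_x=\partial_xJ-\partial_y$ gives $\widehat{Ju_0}=(\hat\psi_2-v\hat\psi_1/c)/(Ac)$.

Let $(u_1,p,q,\omega)e^{\lambda t}$ be a perturbation of $(u,V_x,V_y,\omega)$. For $\mathrm{Re}\,\lambda>-1$, Eq.~\eqref{pde} has the unique solution
\begin{align}
\hat u_1=\frac{p\hat\psi_0+q\hat\psi_1+\omega(\hat\psi_2-v\hat\psi_1/c)}{Ac(c+\lambda)}.
\end{align}
The resulting force and torque are expressed through
\begin{align}
P_{ij}(\lambda)&=\frac1A\int\frac{d^2k}{(2\pi)^2}\frac{\hat\psi_i^*\hat\psi_j}{c(c+\lambda)},\\
Q_{ij}(\lambda)&=\frac1A\int\frac{d^2k}{(2\pi)^2}\frac{\hat\psi_i^*\hat\psi_j}{c^2(c+\lambda)},
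\end{align}
which satisfy $P_{ij}(\lambda)=P_{ij}(0)-\lambda Q_{ij}(\lambda)$. Mirror symmetry separates the longitudinal perturbation $p$ from the transverse ones $q$ and $\omega$. The equations of motion become
\begin{gather}
D_\parallel\,p=0,\quad D_\parallel=m\lambda+\eta_t-P_{00},\\
(\lambda\mu-f)\,q+(v\mu-P_{12})\,\omega=0,\\
-(\tau-\lambda Q_{21})\,q+(\Gamma+vQ_{21})\,\omega=0.
\end{gather}
Here, $\mu(\lambda)=m+Q_{11}$ and $\Gamma(\lambda)=I\lambda+\eta_r-P_{22}$. The constants $f=P_{11}(0)-\eta_t$ and $\tau=P_{21}(0)$ are the responses to a steady $q$, which turns the velocity by the angle $q/v$. Therefore,
\begin{align}
f=\partial_\alpha F_\perp/v,\quad\tau=\partial_\alpha N/v. \label{ftau}
\end{align}
The determinant of the transverse system is
\begin{align}
D_\perp={}&\lambda(\mu\Gamma+P_{12}Q_{21})-f(\Gamma+vQ_{21})\nonumber\\
&+\tau(v\mu-P_{12}), \label{D}
\end{align}
and the spectrum in $\mathrm{Re}\,\lambda>-1$ consists of the zeros of $D_\parallel D_\perp$.

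We now consider the onset. We assume that $\eta_r$ exceeds $\eta_r^c=P_{22}(0)|_{v=0}$, the threshold for spontaneous rotation at rest. At $v=0$, the effective mass $\mu_0=\mu(0)$ and the effective resistance $\Gamma_0=\eta_r-\eta_r^c$ are then positive.

Appendix~\ref{appB} shows that, for small $v$, all the spectrum is stable except possibly one real zero $\lambda_*$ of $D_\perp$ near the origin. It also shows that $P_{12}$ and $Q_{21}$ are $O(v^{n-1})$. As $f$ and $\tau$ are $O(v^2)$, so is $\lambda_*$, and Eq.~\eqref{D} yields
\begin{align}
\lambda_*=[1+O(v)]\frac{\partial_\alpha F_\perp}{v\mu_0}-[1+O(v)]\frac{\partial_\alpha N}{\Gamma_0}. \label{soft}
\end{align}
The first term describes the turning of the velocity, and the second the turning of the body. The second term is $O(v^n)$. By Eq.~\eqref{Fperp}, the first is $O(v^{2n-2})$ for odd $n$ but $O(v^{n-2})$ for even $n$. Thus,
\begin{align}
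\lambda_*&=-\sigma\frac{nC_nR^2\,T}{A_1\Gamma_0}v^n+O(v^{n+1})&&(n\text{ odd}),\\
\lambda_*&=\sigma\frac{4nC_nR\,L}{A_1\mu_0}v^{n-2}+O(v^{n-1})&&(n\text{ even}).
\end{align}
Moreover, $|\sin jn\alpha|\le j|\sin n\alpha|$. If $T\ne0$ for odd $n$, or $L\ne0$ for even $n$, the first term of Eq.~\eqref{N} or \eqref{Fperp} therefore dominates at small $v$ and excludes every direction with $\sin n\alpha\ne0$.

\medskip\noindent\textbf{Result 1.} \emph{Fix the shape, $R$, $m$, $I$, and $\eta_r>\eta_r^c$. Let $S=T$ for odd $n$ and $S=-L$ for even $n$, and suppose $S(R)\ne0$. Sufficiently near the onset, the only straight motions are corner first and side first. If $S>0$, the former is stable and the latter unstable. If $S<0$, the reverse holds.}\medskip

We call a sign change of $S(R)$ a reversal.

\subsection{Camphor particle with an $n$-mode shape}

Let $\Omega_1$ be bounded by $r=1+\epsilon\cos n\theta$ with $\epsilon>0$, so that $(\bm r\times\bm n)d\ell=\epsilon nr\sin n\theta\,d\theta$. In the limit $\epsilon\to0$, the factor $\Theta_1$ in Eq.~\eqref{h} selects the arc $|\theta-\phi|<\arccos(\rho/2)$. Hence $h/\epsilon$ is uniformly bounded, and almost everywhere
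\begin{align}
\frac h\epsilon\to2s_n(\rho)\sin n\phi,\quad s_n=\sin\left(n\arccos\frac\rho2\right), \label{sn}
\end{align}
with $s_n=0$ for $\rho\ge2$. The function $s_n$ changes sign
\begin{align}
M=\lfloor(n-1)/2\rfloor
\end{align}
times. We write $T^0$ and $L^0$ for Eqs.~\eqref{T} and \eqref{L} with $h_1$ replaced by $s_n$, and count their zeros.

For the upper bound, we use Descartes' rule for Laplace transforms.\cite{PS,Karlin} It states that if $w\not\equiv0$ changes sign at most $M$ times, then $\int_0^\infty e^{-xy}w(y)dy$ has at most $M$ real zeros, counted with multiplicity, in its open interval of convergence. We insert
\begin{align}
\BK l{R\rho}=\frac12\left(\frac{\rho}{2R}\right)^l\int_0^\infty e^{-R^2t-\rho^2/4t}\frac{dt}{t^{l+1}}
\end{align}
into Eqs.~\eqref{T} and \eqref{L}. The integral over $\rho$ is a Laplace transform in $\rho^2$, evaluated at $1/4t$. The integral over $t$ is a second one, evaluated at $R^2$. Applying the rule twice shows that, \emph{for any shape with $h_1\not\equiv0$, neither $T$ nor $L$ has more zeros than $h_1$ has sign changes}. In the same way, $T^0$ and $L^0$ have at most $M$ zeros.

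For the lower bound, we use $s_n(2x)=\sqrt{1-x^2}\,U_{n-1}(x)$, where $U_{n-1}$ is the Chebyshev polynomial of the second kind. If $l\ge0$ has the parity of $n-1$, then
\begin{align}
m_l=\int_0^2\rho^ls_n\,d\rho=2^l\int_{-1}^1x^lU_{n-1}\sqrt{1-x^2}\,dx.
\end{align}
By orthogonality, $m_l=0$ for the $M$ nonnegative values $l=n-3,n-5,\dots$. The recurrence $2xU_j=U_{j+1}+U_{j-1}$ shows that $m_{n-1}$ and $m_{n+1}$ are positive. For the $M$ values of $l$, exchanging absolutely convergent integrals gives
\begin{align}
\int_0^\infty R^{n-l}T^0dR&=m_l\int_0^\infty x^{n-l}\BK0xdx=0,\\
\int_0^\infty R^{n-l-1}L^0dR&=m_l\int_0^\infty x^{n-l-1}\BK1xdx=0.
\end{align}
Thus $R^3T^0$ and $R^2L^0$ are orthogonal to all polynomials in $R^2$ of degree below $M$. Each must change sign at least $M$ times, since otherwise one such polynomial would have the same sign as it everywhere.

Consequently, $T^0$ and $L^0$ each have exactly $M$ zeros, all simple. Both are positive for small $R$, where $T^0\sim m_{n+1}|\ln R|$ and $L^0\sim m_{n-1}/R$. Appendix~\ref{appC} shows that these statements remain true for $T$ and $L$, on the whole axis $R>0$, when $\epsilon$ is small.

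For even $n$, let $R_1<\dots<R_M$ be the zeros of $L$. Since $RL\to0$ as $R\to\infty$, Eq.~\eqref{rolle} and Rolle's theorem place a zero $R_i'$ of $T$ in each of $(R_1,R_2),\dots,(R_M,\infty)$. These are all the zeros of $T$, so $T$ and $L$ have opposite signs exactly on the intervals $(R_i,R_i')$. By Eq.~\eqref{N}, the torque turns a corner forward when $T<0$, whereas corner-first motion is stable when $L<0$.

\medskip\noindent\textbf{Result 2.} \emph{For every $n\ge3$, there is $\epsilon_n>0$ such that the particle $r=R(1+\epsilon\cos n\theta)$ with $0<\epsilon<\epsilon_n$ has exactly $\lfloor(n-1)/2\rfloor$ reversals in $0<R<\infty$. Below the first one, it moves corner first for odd $n$ and side first for even $n$. Above the last one, it moves corner first if and only if $n\equiv0$ or $1\pmod4$. For even $n$, the reversal radii $R_i$ and the zeros $R_i'$ of the leading torque satisfy}
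\begin{align}
R_1<R_1'<R_2<\dots<R_M<R_M'.
\end{align}
\emph{In each interval $(R_i,R_i')$, the orientation favored by the torque is the unstable one.}

\subsection{$n$-mode shape at an arbitrary speed}

Next, we fix $v$, $R$, $m$, $I$, and $\eta_r$, set $\eta_t=F_\parallel/v$, and let $\epsilon\to0$. The case $n=2$ is allowed here. At $\epsilon=0$, Eq.~\eqref{D} reduces to $D_\perp=\lambda\mu(\lambda)(I\lambda+\eta_r)$. Appendix~\ref{appB} shows that $\mathrm{Re}\,\mu\ge m$ for $\mathrm{Re}\,\lambda\ge0$ at every speed. The transverse stability at small $\epsilon$ is therefore again decided by one real zero $\lambda_*$.

Since $\psi_2=O(\epsilon)$, we have $\lambda_*=f/\mu(0)-v\tau/\eta_r+o(\epsilon)$. Equations~\eqref{N}, \eqref{Fperp}, \eqref{ftau}, and \eqref{sn} then give
\begin{align}
\lambda_*&=-\frac{2n\sigma\epsilon}{\pi}\frac{R^2\tilde T}{\eta_r}+o(\epsilon)&&(n\text{ odd}), \label{fastodd}\\
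\lambda_*&=\frac{2n\sigma\epsilon}{\pi}\left[\frac{R^2\tilde T}{\eta_r}+\frac{4\kappa R\tilde L}{v^2\mu(0)}\right]+o(\epsilon)&&(n\text{ even}), \label{fasteven}
\end{align}
where $\tilde T$ and $\tilde L$ are $T_1$ and $L_1$ with $h_1$ replaced by $s_n$. For $n=2$, both are positive because $s_2\ge0$.

We write $\tilde T=\int_0^2K(R\rho)s_n\rho\,d\rho$, with $K(x)=\BK0{\kappa x}\BI n{vx/2}$. This kernel is $O(x^n|\ln x|)$ at $0$ and decays exponentially, since $\kappa>v/2$. For the same $M$ values of $l$ as before,
\begin{align}
\int_0^\infty R^{-l}\tilde T\,dR=m_l\int_0^\infty x^{-l}K(x)\,dx=0.
\end{align}
Hence $\tilde T$, which is positive for small $R$, changes sign at least $M$ times at every speed.

For $n=3$, we can also prove uniqueness. Appendix~\ref{appD} shows that $E(x)=xK'(x)/K(x)$ is strictly decreasing. At any zero of $\tilde T$,
\begin{align}
R\,\partial_R\tilde T=\int_0^2[E(R\rho)-E(R)]K(R\rho)s_3\,\rho\,d\rho<0,
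\end{align}
because $s_3$ has the sign of $\rho-1$. Every zero is thus a downward crossing, so there is only one.

\medskip\noindent\textbf{Result 3.} \emph{At any speed, the transverse stability for $\epsilon\to0$ is given by Eqs.~\eqref{fastodd} and \eqref{fasteven} whenever their leading terms are nonzero. For $n=2$, motion along the minor axis is selected at every size and speed. For odd $n$, the selected direction changes with $R$ at least $(n-1)/2$ times. For $n=3$, it changes exactly once, from corner first to side first.}

\subsection{Equilateral triangle and square}

Let $\Omega_1$ be the equilateral triangle with circumradius $1$ and a corner at $\phi=0$. Let $\bm n_j$ and $\bm t_j$ be the normal and the counterclockwise tangent of side $j$. This side enters $\Omega_1+\bm z$ only if $\bm z\cdot\bm n_j>0$.

For $0<\phi<\pi/6$, two sides can enter. They do so along equal segments adjoining their common corner, and their contributions to Eq.~\eqref{h} cancel. For $\pi/6<\phi<\pi/3$, only the side with $\bm n_j=\bm e(\pi/3)$ can enter. On this side, $\bm r\times\bm n=-\bm r\cdot\bm t_j$. The covered segment is centered at $\bm r\cdot\bm t_j=\bm z\cdot\bm t_j$ and has length $\sqrt3[1-\frac23\bm z\cdot\bm n_j]_+$, where $[x]_+=\max(x,0)$. In this sector, therefore,
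\begin{align}
h=\sqrt3\,\rho\sin\left(\tfrac\pi3-\phi\right)\left[1-\tfrac23\rho\cos\left(\tfrac\pi3-\phi\right)\right]_+.
\end{align}
Thus $h\ge0$ throughout $0<\phi<\pi/3$. It follows that $h_1\ge0$ and that $T(R)>0$ for all $R$.

The sign of the torque can be fixed at every speed as well. Put $b=vR\rho/2$ and $W(\phi)=\sum_{j=0}^2e^{-bx_j}$, with $x_j=\cos(\phi+2\pi j/3)$. Equation~\eqref{Nint} below becomes
\begin{align}
N={}&\frac{R^2}{2\pi A_1}\int_0^\infty\rho\,\BK0{\kappa R\rho}d\rho\nonumber\\
&\times\int_0^{\pi/3}h\,[W(\phi+\alpha)-W(\phi-\alpha)]\,d\phi.
\end{align}
The $x_j$ are the roots of $4x^3-3x=\zeta$, where $\zeta=\cos3\phi$. Therefore,
\begin{align}
\frac{dW}{d\zeta}=-\frac b4\sum_j\frac{e^{-bx_j}}{\prod_{i\ne j}(x_j-x_i)}<0,
\end{align}
since the sum is a second divided difference of a strictly convex function. For $0<\phi,\alpha<\pi/3$, we have $\cos3(\phi+\alpha)<\cos3(\phi-\alpha)$. Hence $N>0$, which turns the nearest corner toward the velocity.

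Now let $\Omega_1$ be the square of side $1$ with a corner at $\phi=0$, and put $\beta=\phi-\pi/4$. The area of its overlap with $\Omega_1+\bm z$ is $g=[1-\rho|\cos\beta|]_+[1-\rho|\sin\beta|]_+$. Equation~\eqref{gh} gives $h=-\partial_\phi g/2$, and so
\begin{align}
h_1=\frac4\pi\int_0^{\pi/4}\partial_\beta g\,\sin4\beta\,d\beta.
\end{align}
Where $g>0$ in this range,
\begin{align}
\partial_\beta g=\rho(\cos\beta-\sin\beta)[\rho(\cos\beta+\sin\beta)-1].
\end{align}
Hence $h_1>0$ for $1<\rho<\sqrt2$, and integration gives $h_1=4\rho(5\rho-4)/(15\pi)$ for $\rho\le1$.

Since $h_1$ changes sign once, $L$ has at most one zero. For large $R$, $L$ is negative, as $h_1$ is near $\rho=0$. For $R\to0$, we have $RL\to\int\rho^3h_1d\rho$. This is positive, because the part with $\rho\le1$ is already $2/(225\pi)$.

\medskip\noindent\textbf{Result 4.} \emph{An equilateral triangle has no reversal. Near the onset, its corner-first motion is stable and its side-first motion unstable at every size. At every size and speed, its steady torque vanishes only along the mirror axes, and otherwise turns the nearest corner forward. A square has exactly one reversal, from side first at small sizes to corner first at large sizes.}

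\section{Comparison with the Known Cases \label{sec:check}}

The coefficients for the $n$-mode shape have closed forms. We substitute $\rho=2\cos\xi$, for which $\rho^ns_n=\sum_j\binom nj\sin2j\xi$. Graf's addition theorem\cite{Watson} gives
\begin{align}
\int_0^{\pi/2}\BK0{2R\cos\xi}\cos2j\xi\,d\xi=(-1)^j\frac\pi2\Pi_j,
\end{align}
where $\Pi_j=\BI jR\BK jR$. Using this directly in $T^0$, and after one integration by parts in $L^0$, we obtain
\begin{align}
T^0&=\frac\pi2\sum_{j=1}^n(-1)^{j-1}\binom nj(\Pi_{j-1}-\Pi_{j+1}),\\
L^0&=\frac{\pi}R\sum_{j=1}^n(-1)^{j-1}j\binom nj\Pi_j.
\end{align}
The leading torque is $g^{(n)}\epsilon v^n\sin n\theta_c$, with $g^{(n)}=(-1)^n2R^2C_nT^0/\pi$. In particular,
\begin{align}
g^{(2)}&=\tfrac{R^4}{32}(2\Pi_0-\Pi_1-2\Pi_2+\Pi_3),\\
g^{(3)}&=\tfrac{R^5}{384}(-3\Pi_0+3\Pi_1+2\Pi_2-3\Pi_3+\Pi_4).
\end{align}
For $n=2$, the leading lateral force is $-\frac12\epsilon vR^2(\Pi_1-\Pi_2)\sin2\theta_c$. All three expressions agree with Ref.~\onlinecite{KK}. Our analysis proves that the zero of $g^{(3)}$ found there is the only one, and that it marks an exchange of stability in the full model.

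In the first new case, $n=4$, the reversal radius for $\epsilon\to0$ is the unique root of
\begin{align}
\Pi_1-3\Pi_2+3\Pi_3-\Pi_4=0.
\end{align}
The torque changes sign at a strictly larger radius, the unique root of $4\Pi_0-6\Pi_1+5\Pi_3-4\Pi_4+\Pi_5=0$.

\section{Discussion \label{sec:discussion}}

Equation~\eqref{sn} provides a geometric explanation of the reversal, which Ref.~\onlinecite{KK} left open. A copy of the particle shifted by $\rho$ covers an arc of the periphery, and this arc lengthens as $\rho$ decreases. The lever arm $\bm r\times\bm n$ oscillates along the periphery, so its integral over the arc changes sign repeatedly. The weight $\rho^{n+1}\BK0{R\rho}$ favors shifts of about $n$ diffusion lengths. With increasing $R$, it moves toward $\rho=0$ and passes through the lobes of $s_n$ one after another.

The parity of $n$ matters because the steady force depends on the shape only through $|\hat\Theta|^2$, which is unchanged by a half turn. For odd $n$, the force cannot distinguish a corner from a side. For even $n$ it can, and it acts two orders in $v$ earlier than the torque. The ratio of the torque term to the force term in Eq.~\eqref{soft} is approximately $\mu_0v^2RT/(4\Gamma_0L)$. The torque can therefore compete at rather small speeds if $\eta_r$ is close to $\eta_r^c$. The turning of the velocity by a lateral force also appears in the second-mode equations of Ref.~\onlinecite{Droplet}. For a rigid particle with $n=2$, the two effects favor the same direction, so the distinction first affects the outcome at $n=4$.

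The contrast between Results~2 and 4 shows that the reversal for $n=3$ depends on the corners being round. To see this directly, enlarge the unit triangle to its neighborhood of radius $d$. The boundary point with normal $\bm e(\nu)$ satisfies $|\bm r(\nu)|^2=1+d^2+2d\cos\nu$ for $|\nu|<\pi/3$. Since $(\bm r\times\bm n)d\ell$ is the differential of $-|\bm r|^2/2$, the limit of $h$ as $\rho\to0$ is $\frac12[|\bm r(\phi-\pi/2)|^2-|\bm r(\phi+\pi/2)|^2]$. This gives $h_1(0^+)=-3\sqrt3\,d/(4\pi)$, and hence $T<0$ for large $R$. Any such rounding restores side-first motion for sufficiently large particles. By continuity of $T$, the size required diverges as $d\to0$.

The results have several limitations. They concern linear stability in a model with isotropic resistance and no explicit hydrodynamics. The neighborhood of the onset in Result~1 depends on the shape and the other parameters. Result~3 covers the transverse perturbations, which select the direction, and does not exclude oscillations of the speed far from the onset. The exact number of reversals remains open for odd $n\ge5$ at finite speed, and for regular polygons with five or more sides. We have performed no simulations or experiments. The size estimates in Ref.~\onlinecite{KK} suggest that the small-particle predictions are the easiest to test, for example side-first motion of a square.

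\section{Summary}

We determined the stable direction of a camphor particle with the symmetry of a regular $n$-gon near the onset of motion. It is selected by the torque for odd $n$ and by the lateral force for even $n$. A slight $n$-mode modification of a circle has exactly $\lfloor(n-1)/2\rfloor$ reversals, and for $n=3$ the reversal is unique at every speed. An equilateral triangle has no reversal, and a square has one.

\appendix

\section{Derivations of Eqs.~\eqref{N} and \eqref{Fperp} \label{appA}}

The distribution $J\Theta$ is the measure $-(\bm r\times\bm n)d\ell$ on the periphery. Inserting $u=G*\Theta/A$ and rescaling by $R$ gives
\begin{align}
N=-\frac{R^2}{A_1}\int G(R\bm z)h(\bm z)\,d^2z. \label{Nint}
\end{align}
Equation~\eqref{N} follows from
\begin{align}
\int_0^{2\pi}e^{-b\cos(\phi-\alpha)}\sin l\phi\,d\phi=2\pi(-1)^l\BI lb\sin l\alpha, \label{ang}
\end{align}
with $b=vR\rho/2$. The series and its $\alpha$-derivative converge rapidly, since $|h_j|\le2\sup|h|$ and $\BI lb\le(b/2)^le^b/l!$.

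For the force, we use the covariogram\cite{Matheron} $g(\bm z)=\int\Theta_1(\bm r)\Theta_1(\bm r-\bm z)d^2r$. The integral of $J[\Theta_1(\bm r)\Theta_1(\bm r-\bm z)]$ over $\bm r$ vanishes. The term in which $J$ acts on the first factor is $-h(\bm z)$. In the other term, we write $\bm r=(\bm r-\bm z)+\bm z$ and obtain $-h(-\bm z)-\partial_\phi g$. Thus,
\begin{align}
\partial_\phi g=-h(\bm z)-h(-\bm z). \label{gh}
\end{align}
The force is $\bm F=-(R^2/A_1)\int g(\bm z)(\nabla G)(R\bm z)\,d^2z$. The gradient of the exponential in $G$ has no lateral component, so
\begin{align}
F_\perp=\frac{\kappa R^2}{2\pi A_1}\int g\,\BK1{\kappa R\rho}e^{-b\cos(\phi-\alpha)}\sin(\phi-\alpha)\,d^2z.
\end{align}
The last two factors equal $b^{-1}\partial_\phi e^{-b\cos(\phi-\alpha)}$. Integrating by parts in $\phi$ and using Eqs.~\eqref{gh} and \eqref{ang} gives Eq.~\eqref{Fperp}.

\section{Location of the Eigenvalues \label{appB}}

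The $\psi_i$ are finite measures, so the $\hat\psi_i$ are bounded. For $\mathrm{Re}\,\lambda\ge-1/2$, we have $|c|\ge1+k^2$ and $|c+\lambda|\ge1/2+k^2$. In this region, $P_{ij}$ and $Q_{ij}$ are uniformly bounded, analytic in $\lambda$, smooth in $v$, and continuous in $\epsilon$. They are real for real $\lambda$. Since $D_\parallel=m\lambda+O(1)$ and $D_\perp=mI\lambda^2+O(|\lambda|)$, their zeros there lie in a bounded set.

Suppose that, in a limit of the parameters, the only zero of one of these functions in $\mathrm{Re}\,\lambda\ge0$ is a simple zero at the origin. By Hurwitz's theorem, it then has one zero near the origin for nearby parameters, and all its other zeros have negative real parts. The zero near the origin is real, because nonreal zeros occur in pairs. We verify the hypothesis in the two limits that we need.

\emph{The limit $v\to0$.} The product $\hat\Theta^*\hat\psi_2$ is invariant under rotation by $2\pi/n$ and odd under reflection. Its angular harmonics therefore have orders $n,2n,\dots$. In $P_{12}$, $P_{21}$, and $Q_{21}$, the coefficient of $v^l$ is the integral of this product or its conjugate against $k_yk_x^l$ times a radial function. It vanishes for $l+1<n$, so these quantities are $O(v^{n-1})$.

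At $v=0$, we thus have $D_\parallel=\lambda\mu$ and $D_\perp=\lambda\mu\Gamma$, where we used $Q_{00}=Q_{11}$. Here $c$ is real. For $\mathrm{Re}\,\lambda\ge0$, it follows that $\mathrm{Re}\,\mu>m$ and $|P_{22}(\lambda)|\le\eta_r^c$, whence $\mathrm{Re}\,\Gamma\ge\Gamma_0>0$. This is the required hypothesis.

For $v>0$, we have $P_{00}(0)=\partial_vF_\parallel$, and hence
\begin{align}
D_\parallel=\lambda(m+Q_{00})-v\,\partial_v(F_\parallel/v).
\end{align}
By Eq.~\eqref{Fpar}, $\partial_v(F_\parallel/v)<0$. The small zero of $D_\parallel$ is therefore negative.

\emph{The limit $\epsilon\to0$.} For the disk, we write $Q_{11}=\int_0^\infty a(s)\varphi(\lambda,s)\,ds$, where
\begin{align}
\varphi(\lambda,s)&=\int_0^s(s-t)e^{-\lambda t}dt,\\
a(s)&=\frac1A\int\frac{d^2k}{(2\pi)^2}k_y^2|\hat\Theta|^2e^{-cs}=-\frac{e^{-s}H_s'(vs)}{Avs}.
\end{align}
Here, $H_s(r)$ is the convolution of $\Theta*\Theta$ with the heat kernel at time $s$. A convolution of radially nonincreasing functions is radially nonincreasing, so $a\ge0$.

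The function $\varphi$ is bounded and analytic for $\mathrm{Re}\,\lambda\ge0$. At $\lambda=iy$, its real part is the Fej\'er kernel $(1-\cos ys)/y^2\ge0$. By the Poisson formula, $\mathrm{Re}\,\varphi\ge0$ in the whole half-plane. Hence $\mathrm{Re}\,\mu\ge m$ there, which gives the hypothesis for $D_\perp$.

\section{Number of Zeros for Small Nonzero $\epsilon$ \label{appC}}

The functions $w_\epsilon=h_1/\epsilon$ are uniformly bounded, vanish for $\rho>3$, and tend to $w_0=2s_n$. Thus $T/\epsilon$ and $L/\epsilon$ converge to $2T^0$ and $2L^0$, together with their derivatives, on compact subsets of $R>0$. The simple zeros persist, and it remains to exclude new zeros near $R=0$ and $R=\infty$.

As $R\to0$, we have $T/(\epsilon|\ln R|)\to\int\rho^{n+1}w_\epsilon d\rho$ and $RL/\epsilon\to\int\rho^{n-1}w_\epsilon d\rho$, uniformly in $\epsilon$. These integrals are close to $2m_{n+1}>0$ and $2m_{n-1}>0$.

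For small $\rho$ and $\epsilon$, the directions $\phi$ with $\bm r(\theta)-\rho\bm e(\phi)\in\Omega_1$ form an interval $(\phi_-,\phi_+)$. We apply the implicit function theorem to the equation of the boundary divided by $\rho$. It shows that $\phi_\pm$ are smooth in $(\theta,\rho,\epsilon)$ up to $\rho=0$, where $\phi_+-\phi_-=\pi$. Therefore,
\begin{align}
w_\epsilon=\frac1\pi\int_0^{2\pi}r\sin n\theta\,(\cos n\phi_--\cos n\phi_+)\,d\theta
\end{align}
is smooth in $(\rho,\epsilon)$ near the origin.

For odd $n$, $w_0(0)\ne0$. For even $n$, $w_\epsilon(0)=0$ for all small $\epsilon$, and $w_0'(0)\ne0$. In both cases, $w_\epsilon$ has a fixed sign and satisfies $|w_\epsilon|\ge c_0\rho$ on an interval $(0,\rho_0)$, with $c_0,\rho_0>0$ independent of $\epsilon$. For large $R$, this interval contributes at least a constant times $R^{-n-3}$ in absolute value to $T/\epsilon$ and $L/\epsilon$. The remaining part is exponentially small. Hence there are no zeros beyond a radius independent of $\epsilon$.

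\section{Monotonicity of $E(x)$ \label{appD}}

Let $X=x\mathcal I_n'/\mathcal I_n$ and $Y=-x\mathcal K_0'/\mathcal K_0$, both of which are positive. We need $X'<1<Y'$. Bounds of this Tur\'an type, and their derivation from Riccati equations, are known.\cite{Baricz,Segura} We include a short proof.

Bessel's equation gives $xX'=x^2+n^2-X^2$ and $xY'=Y^2-x^2$. At a point where $X'=1$, we have $X^2=x^2-x+n^2>(x-\frac12)^2$, and thus $xX''=2x-1-2X<0$. So $X'$ can cross $1$ only downward. Since $X'(0)=0$, it stays below $1$.

At a point where $Y'=1$, we have $Y^2=x^2+x<(x+\frac12)^2$, and thus $xY''=2Y-2x-1<0$. If $Y'\le1$ anywhere, then $Y'<1$ for all larger $x$. This contradicts $Y'=1+1/(8x^2)+O(x^{-3})$ at infinity, so $Y'>1$.

Finally, $E(x)=X(vx/2)-Y(\kappa x)$, and therefore $E'<v/2-\kappa<0$.

\end{document}
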